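\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=1.15in,bottom=1.15in,left=1.17in,right=1.17in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
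\newcommand{\cK}{\mathcal{K}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\title[Universality of weighted PBW degenerations]{Universality of Weighted PBW Degenerations\\ in Type $\mathsf{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the PBW degenerations of Schubert varieties obtained by giving the root vectors two different degrees, whose ratio may be arbitrarily close to one. We show that they are universal: the symbolic graded ring of any positively graded toric ideal is a direct summand of one of the degenerate coordinate rings, already for Grassmannians. In large rank almost none of these degenerations of the flag variety is flat, whatever regular weight is used. It follows that essential monoids need not be finitely generated, that their Newton--Okounkov bodies need not be polytopes, and that the algebra of maximal minors of a generic matrix need not have a finite SAGBI basis.
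\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The PBW filtration turns a simple module into a cyclic module over a polynomial ring \cite{FFL}, and Feigin \cite{Fei} used it to degenerate flag varieties. In type $\mathsf{A}$ the outcome is as good as one could hope. The degeneration is flat, and its special fibre is a Schubert variety for a group of larger rank \cite{CL,CLL}. Chiriv\`\i, Fang and Fourier \cite{CFF} extended the latter statement from flag varieties to the Schubert varieties of rectangular permutations.

The construction does not require all root vectors to have the same degree. Any subadditive function $d$ on the positive roots defines a filtration \cite{BFF}, and suitable choices lead to monomial ideals \cite{FFR}, to cones of the tropical flag variety \cite{FFFM} and to further Schubert varieties \cite{EFFS}. Refining $d$ to a monomial order gives the essential monomials of \cite{FFL2,FaFL}. Fang, Fourier and Littelmann obtain from them a toric degeneration, provided that the essential monoid is finitely generated.

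All these constructions are governed by one graded algebra. For a permutation $\tau$ and a dominant weight $\lambda$, let $V^d_\tau(\lambda)$ be the graded Demazure module, and put
\[
\cR^d_\tau(\lambda)=\bigoplus_{m\geq 0}V^d_\tau(m\lambda)^*.
\]
In the best cases this algebra is generated in degree one. It is known that generation by the Pl\"ucker coordinates can fail: for weights on the entries of a $3\times 6$ matrix by Speyer and Sturmfels \cite{SS}, and for Demazure modules of $\mathfrak{sl}_6$ with $d=1$ by Makhlin \cite{Mak}. The geometry needs less, however. If $\cR^d_\tau(\lambda)$ is merely finitely generated, then the degeneration becomes flat once $\lambda$ is replaced by a multiple. So the basic question about the general framework is whether this algebra is always finitely generated.

\subsection{Main result}

The answer is negative, even for the rectangular permutations and for degrees arbitrarily close to the standard one. The next statement collects Theorem~\ref{thm:main} and the results of Section~\ref{sec:cons}.

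\begin{thm}
Fix an integer $L\geq2$ and consider functions $d$ with values in $\{L,L+1\}$.
\begin{enumerate}
\item For every positively graded toric ideal $\p$ there are $k$ and a function $d$ for $\mathfrak{sl}_{2k}$ such that $\bigoplus_{s\geq0}\p^{(s)}/\p^{(s+1)}$ is a direct summand of $\cR^d_\tau(\lambda)$. This holds whenever $\lambda$ involves $\varpi_k$ and $\tau$ inverts all positive roots involving the $k$-th simple root.
\item For $k=98$ there is a function $d$ such that none of these algebras is finitely generated. None of the corresponding degenerate Schubert varieties is a flat degeneration, and passing to a multiple of $\lambda$ does not help. As $n\to\infty$, the same holds for almost all $d$ on $\mathfrak{sl}_{n+1}$, for the flag variety and all regular weights.
\item There are monomial orders whose essential monoid is not finitely generated, and monomial orders for which the Newton--Okounkov body of a Grassmannian is not a polytope.
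\end{enumerate}
\end{thm}

Here $\p^{(s)}$ is the $s$-th symbolic power. The rings in (1) describe the blow-ups of toric varieties at a general point. So any description of all weighted PBW degenerations of Grassmannians would include a description of all these blow-ups.

Part (3) has a consequence in commutative algebra: for a suitable monomial order, the maximal minors of a generic $196\times 98$ matrix generate an algebra with no finite SAGBI basis. Initial algebras of this algebra were studied in \cite{SZ,SS,BC}. Infinite SAGBI bases for other algebras go back to \cite{RS}, and non-polyhedral Okounkov bodies on Fano varieties were constructed in \cite{KLM} from specially chosen flags of subvarieties. We know of no earlier example of either phenomenon for a monomial order in the standard coordinates of a flag variety.

Part (1) is proved here from scratch. Parts (2) and (3) also use two published results on toric surfaces, from \cite{GK} and \cite{CLTU}, which we quote in Section~\ref{sec:cons}. The idea of carrying the bad behaviour of toric blow-ups over to a classical variety is due to Castravet and Tevelev \cite{CT}, who applied it to $\overline{M}_{0,n}$. Our way of copying a variable around a cycle is adapted from the work of De Loera and Onn on transportation polytopes \cite{DO}.

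\subsection{Outline of proof}

The big cell of a Grassmannian is a space of matrices. A function $d$ with two values marks some of the entries, and the dual filtration is, up to a shift, the order of vanishing along the linear space $Z$ where the marked entries are zero. We look at $Z$ in a second affine chart, whose coordinates include a Schur complement $S$. For a well chosen marking, $Z$ is a toric variety in this chart. Alternating products of entries of $S$ around certain cycles then map $Z$ onto any prescribed toric variety, and the map is smooth on the ambient space. Hence it preserves orders of vanishing. A grading by a torus, which does not act on the Grassmannian, splits off the symbolic graded ring.

\subsection{Organisation of paper}

Section~\ref{sec:statement} contains the definitions and the precise statement. The markings are constructed in Section~\ref{sec:patterns}, and Section~\ref{sec:toric} relates them to toric ideals. The main theorem is proved in Section~\ref{sec:proof}, and its consequences are drawn in Section~\ref{sec:cons}.

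\section{Statement of main result}\label{sec:statement}

\subsection{Notations in Lie theory}

We work over $\C$ with $\mathfrak{sl}_{n+1}$. The set $\Phi^+$ of positive roots consists of the $\beta=\varepsilon_j-\varepsilon_i$ with $j<i$, and $f_\beta$ is the elementary matrix with a $1$ in row $i$ and column $j$. For $\tau\in\mathfrak{S}_{n+1}$ put
\[
N(\tau)=\{\varepsilon_j-\varepsilon_i\mid j<i,\ \tau(j)>\tau(i)\}.
\]
The span $\n^-_\tau$ of the $f_\beta$ with $\beta\in N(\tau)$ is closed under matrix multiplication. It is the Lie algebra of the group $N^-_\tau=1+\n^-_\tau$, on which we use the matrix entries $x_\beta=x_{ij}$ as coordinates.

Let $\lambda=\sum_c\lambda_c\varpi_c$ be a dominant weight and $v_\lambda\in V(\lambda)$ a highest weight vector. As in \cite{CFF} we use the translates by $\tau^{-1}$ of the Demazure module and of the Schubert variety:
\[
V^-_\tau(\lambda)=U(\n^-_\tau)v_\lambda,\qquad X^-_\tau(\lambda)=\overline{N^-_\tau[v_\lambda]}\subseteq\mathbb{P}(V^-_\tau(\lambda)).
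\]
We identify $V^-_\tau(\lambda)^*$ with the space $R_\tau(\lambda)$ of functions $g\mapsto\langle u,gv_\lambda\rangle$ on $N^-_\tau$. Then $R_\tau(\lambda)R_\tau(\mu)=R_\tau(\lambda+\mu)$, and $\bigoplus_mR_\tau(m\lambda)$ is the homogeneous coordinate ring of $X^-_\tau(\lambda)$.

The space $R_\tau(\varpi_c)$ is spanned by the maximal minors of the first $c$ columns of $g$. Equivalently, it is spanned by all minors, including the empty minor $1$, of
\[
U_c=g_{>c,\,\leq c}\cdot(g_{\leq c,\,\leq c})^{-1},
\]
where the subscripts give the ranges of rows and columns.

\subsection{Weighted PBW degeneration}

A \emph{degree function} is a map $d:\Phi^+\to\Z_{>0}$ with $d(\alpha+\beta)<d(\alpha)+d(\beta)$ whenever $\alpha+\beta$ is a root. Every map with values in $\{L,L+1\}$, where $L\geq2$, is a degree function. So is $d=1$, which gives the standard PBW filtration.

Filter $U(\n^-_\tau)$ by giving $f_\beta$ degree $d(\beta)$. The associated graded algebra is the symmetric algebra $S(\n^-_\tau)$. The induced filtration of $V^-_\tau(\lambda)$ yields a cyclic $S(\n^-_\tau)$-module $V^d_\tau(\lambda)$ with generator $v^d_\lambda$. The \emph{degenerate Schubert variety} is
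\[
X^d_\tau(\lambda)=\overline{\exp(\n^-_\tau)[v^d_\lambda]}\subseteq\mathbb{P}(V^d_\tau(\lambda)),
\]
where $\n^-_\tau$ acts as an abelian Lie algebra.

Give the variable $x_\beta$ degree $d(\beta)$. For a nonzero polynomial $F$, let $\ini F$ be its nonzero homogeneous component of \emph{lowest} degree. For a space $R$ of polynomials, let $\ini R$ be the span of all $\ini F$ with $0\neq F\in R$. A substitution of the form $x_\beta\mapsto x_\beta+(\text{terms of higher degree})$ does not change initial forms.

A product of two or more entries along a chain $j<\dots<i$ has degree greater than $d(\varepsilon_j-\varepsilon_i)$. Hence
\begin{equation}\label{eq:Uc}
(U_c)_{ij}=x_{ij}+(\text{terms of higher degree})\qquad\text{if }j\leq c<i\text{ and }\varepsilon_j-\varepsilon_i\in N(\tau).
\end{equation}

\begin{lemma}\label{lem:dual}
Sending $u$ to $\langle u,\exp(\sum_\beta x_\beta f_\beta)v^d_\lambda\rangle$ gives an isomorphism from $V^d_\tau(\lambda)^*$ onto $\ini R_\tau(\lambda)$.
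\end{lemma}

\begin{proof}
Order $N(\tau)$ and write $g(t)=\prod_\beta\exp(t_\beta f_\beta)$. By the observation on chains, $x_\beta(g(t))$ is $t_\beta$ plus terms of higher degree. So initial forms may be computed in the coordinates $t$. We have
\begin{equation}\label{eq:expand}
\langle u,g(t)v_\lambda\rangle=\sum_{\be}t^{\be}\,\langle u,f^{(\be)}v_\lambda\rangle,
\end{equation}
where $f^{(\be)}$ is the ordered product of the divided powers $f_\beta^{e_\beta}/e_\beta!$. The products of degree at most $s$ span the $s$-th step of the filtration of $U(\n^-_\tau)$. Hence \eqref{eq:expand} has no terms of degree less than $s$ exactly when $u$ kills the $(s-1)$-st step of $V^-_\tau(\lambda)$. In that case its component of degree $s$ is the polynomial attached to the class of $u$ in $V^d_\tau(\lambda)^*$.
\end{proof}

We therefore identify
\[
\cR^d_\tau(\lambda)=\bigoplus_{m\geq0}\ini R_\tau(m\lambda),
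\]
with the product of polynomials. This is a graded domain. By the lemma, the homogeneous coordinate ring of $X^d_\tau(m\lambda)$ is the subalgebra generated by the component of degree $m$.

\subsection{Toric ideals}

Let $\A=(a_{ij})$ be a $q\times r$ matrix of non-negative integers with no zero column. Grade $\C[y]=\C[y_1,\dots,y_r]$ by $\Z^q$, giving $y_j$ the $j$-th column as its degree. The \emph{toric ideal} $\p$ of $\A$ is the prime ideal of the closure $Y\subseteq\C^r$ of the image of
\begin{equation}\label{eq:toricmap}
(z_1,\dots,z_q)\longmapsto\Big(\prod_i z_i^{a_{ij}}\Big)_{1\leq j\leq r}.
\end{equation}
Every positively graded toric ideal arises in this way.

For an irreducible subvariety $Y'$ of a smooth variety, $\ord_{Y'}F$ denotes the multiplicity of a function $F$ at a general point of $Y'$. The symbolic power $\p^{(s)}$ consists of the $f$ with $\ord_Yf\geq s$. The \emph{symbolic graded ring} of $\A$ is
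\[
\cG(\A)=\bigoplus_{s\geq0}\p^{(s)}/\p^{(s+1)}.
\]
It inherits the $\Z^q$-grading.

\subsection{Statement of the main result}

An algebra $\cG$ is a \emph{direct summand} of an algebra $\cR$ if there is an injective homomorphism $\cG\to\cR$ with a $\cG$-linear left inverse. A \emph{pattern of size $k$} is a subset $E\subseteq\{1,\dots,k\}^2$, thought of as a set of \emph{marked} entries of a $k\times k$ matrix.

\begin{definition}\label{def:contains}
The triple $(\tau,d,\lambda)$ \emph{contains} the pattern $E$ if there are an integer $L$ and indices
\[
j_1<\dots<j_k<i_k<\dots<i_1
\]
such that the roots $\beta_{ab}=\varepsilon_{j_b}-\varepsilon_{i_a}$ satisfy the following conditions:
\begin{itemize}
\item[(C1)] $\beta_{ab}\in N(\tau)$ for all $a$ and $b$;
\item[(C2)] $d(\beta_{ab})=L+1$ if $(a,b)\in E$, and $d(\beta_{ab})=L$ otherwise;
\item[(C3)] $\lambda_c>0$ for some $c$ with $j_k\leq c<i_k$.
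\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\A$ be as above and put $k=q+1+2\sum_{i,j}a_{ij}$. There is a pattern $E(\A)$ of size $k$ such that $\cG(\A)$ is a direct summand of $\cR^d_\tau(\lambda)$ whenever $(\tau,d,\lambda)$ contains $E(\A)$.
\end{theorem}

\begin{example}\label{ex:basic}
Let $n+1=2k$, $j_b=b$ and $i_a=2k+1-a$. Fix $L\geq 2$, define $d$ on the roots $\beta_{ab}$ by (C2), and put $d=L$ on all other roots. Condition (C3) says that $\lambda_k>0$. Condition (C1) holds for the longest element $w_0$, and also for the permutation $\tau_k$ with one-line notation $k+1,\dots,2k,1,\dots,k$. Both are rectangular in the sense of \cite{CFF}. The inversions of $\tau_k$ are exactly the $\beta_{ab}$, and $X^-_{\tau_k}(\varpi_k)$ is the Grassmannian $\mathrm{Gr}(k,2k)$.
\end{example}

\section{Cycle patterns}\label{sec:patterns}

\subsection{The pattern of a matrix}

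Fix $\A$, and let $n_j=\sum_ia_{ij}\geq 1$. Let $H$ be the disjoint union of the cycles $H_j=\Z/2n_j\Z$ for $1\leq j\leq r$, and write $h^+$ for the successor of $h$ in its cycle. Choose a map
\[
\kappa:H\longrightarrow\{0,1,\dots,q\}
\]
which is zero on the odd elements, and which takes each value $i\geq1$ exactly $a_{ij}$ times on the even elements of $H_j$. Put
\[
\Omega=\{(h,h)\mid h\in H\}\cup\{(h,h^+)\mid h\in H\}\subseteq H\times H.
\]

We have $k=q+1+|H|$. Label the first $q+1$ rows and columns of a generic $k\times k$ matrix $\X$ by $0,\dots,q$, and the remaining ones by $H$. This splits the matrix into blocks
\[
\X=\begin{pmatrix}P&B\\ C&D\end{pmatrix}.
\]

\begin{definition}
The pattern $E(\A)$ consists of the entries $B_{ih}$ and $C_{hi}$ with $i\neq\kappa(h)$, together with the entries $D_{hh'}$ with $(h,h')\in\Omega$. We write $Z$ for the linear space of matrices whose marked entries vanish.
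\end{definition}

No entry of $P$ is marked. Each column of $B$ has a single unmarked entry $\eta_h=B_{\kappa(h),h}$, and each row of $C$ has a single unmarked entry $\xi_h=C_{h,\kappa(h)}$.

\begin{example}\label{ex:run1}
Let $\A=(1\ \,2)$. Number the elements of the two cycles $1,2$ and $3,4,5,6$ in cyclic order, starting each time with an even element. Then $\kappa$ takes the values $1,0,1,0,1,0$, and the marked entries are the squares in
\[
\left(\begin{array}{cc|cccccc}
\circ&\circ&\blacksquare&\circ&\blacksquare&\circ&\blacksquare&\circ\\
\circ&\circ&\circ&\blacksquare&\circ&\blacksquare&\circ&\blacksquare\\ \hline
\blacksquare&\circ&\blacksquare&\blacksquare&\circ&\circ&\circ&\circ\\
\circ&\blacksquare&\blacksquare&\blacksquare&\circ&\circ&\circ&\circ\\
\blacksquare&\circ&\circ&\circ&\blacksquare&\blacksquare&\circ&\circ\\
\circ&\blacksquare&\circ&\circ&\circ&\blacksquare&\blacksquare&\circ\\
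\blacksquare&\circ&\circ&\circ&\circ&\circ&\blacksquare&\blacksquare\\
\circ&\blacksquare&\circ&\circ&\blacksquare&\circ&\circ&\blacksquare
\end{array}\right).
\]
\end{example}

\subsection{A second chart}

Where $\det P\neq0$, put
\[
\zeta=P^{-1},\qquad B'=\zeta B,\qquad C'=C\zeta,\qquad S=D-C\zeta B.
\]
The map $\X\mapsto(\zeta,B',C',S)$ is an isomorphism from the set $\{\det P\neq0\}$ onto the set $\{\det\zeta\neq0\}$. Let $\cP\subseteq\C[\X][\det P^{-1}]$ be the polynomial ring generated by the entries of these four matrices, and let $\C[S]\subseteq\cP$ be the subring generated by the entries of $S$.

A minor of $\X$ whose rows and columns include those of $P$ equals $\det P$ times the corresponding minor of $S$. In particular $\det P\cdot S_{hh'}$ is a minor of $\X$.

Restricted to $Z$, the new coordinates are
\begin{equation}\label{eq:param}
\begin{gathered}
B'_{ih}=\zeta_{i,\kappa(h)}\,\eta_h,\qquad C'_{hi}=\xi_h\,\zeta_{\kappa(h),i},\\
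S_{hh'}=-\xi_h\,\zeta_{\kappa(h),\kappa(h')}\,\eta_{h'}\quad\text{for }(h,h')\in\Omega.
\end{gathered}
\end{equation}
The entries of $\zeta$, the $\xi_h$, the $\eta_h$ and the $S_{hh'}$ with $(h,h')\notin\Omega$ form a system of coordinates on $Z\cap\{\det P\neq0\}$. Thus $Z$ is parametrised by monomials in the second chart.

For $1\leq j\leq r$ consider the alternating product around the $j$-th cycle,
\[
w_j=\prod_{h\in H_j}\frac{S_{hh}}{S_{hh^+}},
\]
and write $w=(w_1,\dots,w_r)$.

\begin{proposition}\label{prop:order}
For every nonzero $f\in\C[y]$ we have $\ord_Zf(w)=\ord_Yf$.
\end{proposition}

\begin{proof}
Let $\mathcal{U}$ be the open set where $\det P$ and all $S_{hh'}$ with $(h,h')\in\Omega$ are nonzero. It meets $Z$ by \eqref{eq:param}. The $w_j$ are Laurent monomials with exponents $\pm1$ in disjoint sets of coordinates, so $w:\mathcal{U}\to\C^r$ is a smooth morphism. Hence the multiplicity of $f(w)$ at a point $x\in\mathcal{U}$ equals the multiplicity of $f$ at $w(x)$. It remains to see that $w(Z\cap\mathcal{U})$ is a dense subset of $Y$.

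Substitute \eqref{eq:param} into $w_j$. The signs cancel, and so do the $\xi_h$ and the $\eta_h$. An even element $h\in H_j$ with $\kappa(h)=i$ contributes $\zeta_{ii}/\zeta_{i0}$. Its odd predecessor contributes $\zeta_{00}/\zeta_{0i}$. Therefore
\begin{equation}\label{eq:w}
w_j|_Z=\prod_{i=1}^qz_i^{a_{ij}},\qquad\text{where}\quad z_i=\frac{\zeta_{ii}\,\zeta_{00}}{\zeta_{i0}\,\zeta_{0i}}.
\end{equation}
The functions $z_1,\dots,z_q$ are algebraically independent on $Z$, so the claim follows by comparison with \eqref{eq:toricmap}.
\end{proof}

\section{From toric ideals to the Grassmannian}\label{sec:toric}

\subsection{A grading}

Let $M$ be the free abelian group with basis $\bz_{ii'}$ for $0\leq i,i'\leq q$, $\br_h$ and $\bc_h$ for $h\in H$, and $\bs_{hh'}$ for $(h,h')\notin\Omega$. Following \eqref{eq:param}, we grade $\cP$ by $M$:
\begin{gather*}
\deg\zeta_{ii'}=\bz_{ii'},\qquad \deg B'_{ih}=\bz_{i,\kappa(h)}+\bc_h,\qquad \deg C'_{hi}=\br_h+\bz_{\kappa(h),i},\\
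\deg S_{hh'}=\begin{cases}\br_h+\bz_{\kappa(h),\kappa(h')}+\bc_{h'}&\text{if }(h,h')\in\Omega,\\ \bs_{hh'}&\text{otherwise.}\end{cases}
\end{gather*}

\begin{lemma}\label{lem:graded}
For each $s$, the ideal $\{F\in\cP\mid\ord_ZF\geq s\}$ is $M$-graded.
\end{lemma}

\begin{proof}
The torus $\mathrm{Hom}(M,\C^*)$ acts linearly on $\mathrm{Spec}\,\cP$. On the parametrisation \eqref{eq:param} it acts by rescaling the parameters. So it preserves the closure of the image of $Z$, and hence the order of vanishing along this closure.
\end{proof}

We write $\gr\cP$ and $\gr\C[S]$ for the graded rings associated with the filtration by $\ord_Z$. By the lemma both are $M$-graded.

Call the variables $S_{hh'}$ with $(h,h')\in\Omega$ the \emph{cycle variables}. Define a linear form $\ell$ on $M$ by
\[
\ell(\bz_{ii'})=2,\qquad\ell(\br_h)=\ell(\bc_h)=-1,\qquad\ell(\bs_{hh'})=1.
\]
It vanishes on the degrees of the cycle variables, and it is at least $1$ on the degrees of all other variables of $\cP$.

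\subsection{The embedding}

Put $\Pi=\prod_{h\in H}S_{hh^+}$. For $b\in\Z^q$ let $|b|=\sum_ib_i$ and
\[
\gamma(b)=|b|\deg\Pi+\sum_{i=1}^qb_i\,(\bz_{ii}+\bz_{00}-\bz_{i0}-\bz_{0i}).
\]
The map $\gamma:\Z^q\to M$ is linear, and $\ell\circ\gamma=0$. Since $\kappa(h)\neq\kappa(h^+)$ for all $h$, the coefficient of $\bz_{ii}$ in $\gamma(b)$ is $b_i$ for $i\geq1$. In particular $\gamma$ is injective.

For $f\in\C[y]$ homogeneous of degree $b$, define
\[
\varphi(f)=\Pi^{|b|}f(w).
\]
A monomial $y^e$ of degree $b$ satisfies $e_j\leq\sum_ln_le_l=|b|$ for all $j$. Hence
\begin{equation}\label{eq:phi}
\varphi(y^e)=\prod_{j=1}^r\prod_{h\in H_j}S_{hh}^{\,e_j}\,S_{hh^+}^{\,|b|-e_j}
\end{equation}
is a monomial of total degree $|H|\,|b|$ in the cycle variables. Extending $\varphi$ linearly, we obtain an injective algebra homomorphism $\C[y]\to\C[S]$.

\begin{proposition}\label{prop:bijection}
For every $b\in\Z^q$, the map $\varphi$ is a bijection $\C[y]_b\to\cP_{\gamma(b)}$, and $\ord_Z\varphi(f)=\ord_Yf$ for $0\neq f\in\C[y]_b$.
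\end{proposition}

\begin{proof}
The computation giving \eqref{eq:w} shows that
\begin{equation}\label{eq:degw}
\deg w^e=\sum_{i=1}^q(\A e)_i\,(\bz_{ii}+\bz_{00}-\bz_{i0}-\bz_{0i}).
\end{equation}
So $\varphi(\C[y]_b)\subseteq\cP_{\gamma(b)}$.

Conversely, take a monomial of degree $\gamma(b)$. As $\ell(\gamma(b))=0$, it involves only cycle variables. Let $p_h$ and $p'_h$ be the exponents of $S_{hh}$ and $S_{hh^+}$ in it. The coefficients of $\br_h$ and of $\bc_{h^+}$ give
\[
p_h+p'_h=|b|=p_{h^+}+p'_h.
\]
Thus $p_h$ takes a constant value $e_j\geq0$ on each cycle $H_j$, and the monomial equals $\Pi^{|b|}w^e$. The coefficients of the $\bz_{ii}$ give $\A e=b$. This proves surjectivity.

The statement on orders follows from Proposition~\ref{prop:order}, because $\Pi$ does not vanish identically on $Z$.
\end{proof}

\begin{corollary}\label{cor:summand}
The map $\varphi$ induces an isomorphism of algebras
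\[
\cG(\A)\;\cong\;\bigoplus_{b\in\Z^q}(\gr\C[S])_{\gamma(b)}.
\]
\end{corollary}

\begin{example}
In Example~\ref{ex:run1} we have
\[
w_1=\frac{S_{11}S_{22}}{S_{12}S_{21}},\qquad w_2=\frac{S_{33}S_{44}S_{55}S_{66}}{S_{34}S_{45}S_{56}S_{63}}.
\]
On $Z$ these become $z_1$ and $z_1^2$. The equation $y_2-y_1^2$ of $Y$ is sent to $\Pi^2(w_2-w_1^2)$, which vanishes to order one along $Z$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $(\tau,d,\lambda)$ contain $E(\A)$, and keep the notation of Definition~\ref{def:contains}. Write $\cR=\cR^d_\tau(\lambda)$, with components $\cR_m$. We identify $\X$ with the matrix of coordinates $(x_{\beta_{ab}})_{1\leq a,b\leq k}$.

All entries of $P$ have degree $L$, so initial forms make sense in $\C[\X][\det P^{-1}]$. Suppose that an element of this ring is homogeneous of degree $p$ in the usual sense. By (C2), its initial form is its part of lowest degree in the marked entries, and this form has $d$-degree $Lp+\ord_Z$. The ring $\C[S]$ is spanned by such elements. Hence
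\begin{equation}\label{eq:ingr}
\ini\C[S]\cong\gr\C[S]
\end{equation}
as algebras. We use this isomorphism to transfer the $M$-grading to $\ini\C[S]$.

\subsection{Restriction to the rectangle}

Let $F|_\X$ denote the result of setting all coordinates outside $\X$ equal to zero in a polynomial $F$. After this specialisation $g=1+x$ with $x^2=0$. So $U_c$ specialises to the submatrix $\X^{(c)}$ of $\X$ formed by the rows with $i_a>c$ and the columns with $j_b\leq c$, padded with zeros. The matrix $\X^{(c)}$ is a top left corner of $\X$.

Let $\rho_c$ be the minimum of $q+1$, the number of rows of $\X^{(c)}$ and the number of its columns. Let $\delta_c$ be the top left $\rho_c\times\rho_c$ minor of $\X$, and put
\[
\sigma=\prod_c\delta_c^{\lambda_c}.
\]
This polynomial involves only entries of $P$, so it is homogeneous for $d$.

Choose integers $\chi_1>\dots>\chi_{q+1}>0$ and put $\chi_a=0$ for $a>q+1$. Define the \emph{$\chi$-degree} of the entry of $\X$ in the $a$-th row and the $b$-th column to be $\chi_a+\chi_b$. Every minor of $\X$ is $\chi$-homogeneous.

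\begin{lemma}\label{lem:top}
Let $F\in R_\tau(m\lambda)$. Every monomial of $F|_\X$ has $\chi$-degree at most that of $\sigma^m$. The component of $F|_\X$ of exactly this $\chi$-degree is $\sigma^mF^\flat$ for some $F^\flat\in\C[S]$.
\end{lemma}

\begin{proof}
The space $R_\tau(m\lambda)$ is spanned by products containing $m\lambda_c$ minors of $U_c$ for each $c$. So it is enough to show that the minors of $\X^{(c)}$ have $\chi$-degree at most that of $\delta_c$, and that those attaining the bound lie in $\delta_c\,\C[S]$.

If $\X^{(c)}$ has at most $q+1$ rows or at most $q+1$ columns, all its minors have size at most $\rho_c$. Then $\delta_c$ is the only one of maximal $\chi$-degree. Otherwise $\delta_c=\det P$, and the minors of maximal $\chi$-degree are those whose rows and columns include those of $P$. These equal $\det P$ times minors of $S$.
\end{proof}

Let $t$ be a new variable. For $G\in\cR_m$, take the component of $G|_\X$ with the $\chi$-degree of $\sigma^m$, divide it by $\sigma^m$ and multiply it by $t^m$. Call the result $\Psi(G)$.

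\begin{proposition}\label{prop:Psi}
The map $\Psi$ is an algebra homomorphism $\cR\to(\ini\C[S])[t]$.
\end{proposition}

\begin{proof}
Let $G=\ini F$ with $F\in R_\tau(m\lambda)$, and let $s$ be the $d$-degree of $G$. Restriction and passage to a $\chi$-component both amount to discarding monomials. So $\sigma^mF^\flat$ has no terms of $d$-degree less than $s$, and its component of $d$-degree $s$ is $\sigma^mt^{-m}\Psi(G)$. Thus $\Psi(G)$ is either zero or $t^m\ini F^\flat$.

The monomials of $G$ are among those of $F$, so the bound of Lemma~\ref{lem:top} holds throughout $\cR_m$. We are therefore taking components of the highest possible $\chi$-degree, and this operation is multiplicative.
\end{proof}

\subsection{Lifting}

\begin{proposition}\label{prop:lift}
If $0\neq Q\in\C[S]$ is homogeneous of total degree $m$, then $\sigma^m\ini Q\in\cR_m$.
\end{proposition}

\begin{proof}
Let $c_0$ be an index as in (C3). Then $\X^{(c_0)}=\X$ and $\delta_{c_0}=\det P$. Since $\det P$ and the $\det P\cdot S_{hh'}$ are minors of $\X$, the polynomial
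\[
G=(\det P)^{m\lambda_{c_0}}\,Q
\]
is a linear combination of products of $m\lambda_{c_0}$ minors of $\X$. Write $G(U_{c_0})$ and $\delta_c(U_c)$ for the results of replacing each $x_{ij}$ by the entry of $U_{c_0}$, respectively $U_c$, in the same position. Then
\[
F=G(U_{c_0})\prod_{c\neq c_0}\delta_c(U_c)^{m\lambda_c}
\]
lies in $R_\tau(m\lambda)$. By (C1) and \eqref{eq:Uc},
\[
\ini F=\ini G\cdot\prod_{c\neq c_0}\delta_c^{m\lambda_c}=\sigma^m\ini Q.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The algebra $(\ini\C[S])[t]$ is graded by $M\oplus\Z$, with $t$ of degree $(0,1)$. Let $\cG'$ be the sum of its components with degrees in the subgroup
\[
\{(\gamma(b),|H|\,|b|)\mid b\in\Z^q\}.
\]
By Corollary~\ref{cor:summand} and \eqref{eq:ingr}, $\cG'\cong\cG(\A)$. The projection $\mathrm{pr}$ onto $\cG'$ along the other components is $\cG'$-linear, because the chosen degrees form a subgroup.

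The algebra $\cG'$ is spanned by the elements $t^m\ini\varphi(f)$, where $0\neq f\in\C[y]_b$ and $m=|H|\,|b|$. By \eqref{eq:phi}, $\varphi(f)$ is homogeneous of total degree $m$ in $S$. So Proposition~\ref{prop:lift} shows that substituting $\sigma$ for $t$ defines a homomorphism $\iota:\cG'\to\cR$, which sends the part of degree $m$ in $t$ to $\cR_m$.

The entries of $S$ have $\chi$-degree zero, so $\Psi\circ\iota$ is the inclusion of $\cG'$. By Proposition~\ref{prop:Psi}, $\mathrm{pr}\circ\Psi$ is a $\cG'$-linear left inverse of $\iota$. \qed

\section{Consequences and examples}\label{sec:cons}

\subsection{Finite generation and flatness}

The first monomial curves with a non-Noetherian symbolic Rees algebra were found by Goto, Nishida and Watanabe \cite{GNW}. We use a smaller one. Gonz\'alez and Karu \cite{GK} proved that the blow-up of the complex weighted projective plane $\mathbb{P}(7,15,26)$ at a general point does not have a finitely generated Cox ring. This Cox ring is the extended symbolic Rees algebra
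\[
\bigoplus_{s\in\Z}\p^{(s)}t^s
\]
of the toric ideal of $\A_0=(7\ \,15\ \,26)$, where $\p^{(s)}=\C[y]$ for $s\leq0$; see \cite{Cut}. The pattern $E_0=E(\A_0)$ has size $2+2\cdot48=98$.

\begin{corollary}\label{cor:nonfg}
Suppose that $(\tau,d,\lambda)$ contains $E_0$. Then $\cR^d_\tau(\lambda)$ is not finitely generated. For every $m\geq1$ the varieties $X^d_\tau(m\lambda)$ and $X^-_\tau(m\lambda)$ have different Hilbert polynomials, so the former is not a flat degeneration of the latter as a projectively embedded variety.
\end{corollary}

\begin{proof}
Suppose that $\cR=\cR^d_\tau(\lambda)$ is finitely generated. A direct summand of a Noetherian ring is Noetherian, because its ideals are contracted from the larger ring. So $\cG(\A_0)$ is Noetherian. It is positively graded with $\C$ in degree zero, hence finitely generated.

Lift a finite set of bihomogeneous generators to homogeneous elements $g_l\in\p^{(s_l)}$. For each $b$ the space $\C[y]_b$ is finite-dimensional, and it meets $\p^{(s)}$ trivially for large $s$. By descending induction on $s$, the space $\p^{(s)}\cap\C[y]_b$ is spanned by monomials $\prod_l g_l^{e_l}$ with $\sum_l e_ls_l\geq s$. So $t^{-1}$ and the $g_lt^{s_l}$ generate the extended symbolic Rees algebra. This contradicts \cite{GK}.

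Now suppose that the two Hilbert polynomials agree for some $m$. Then $(\cR_m)^j$ has dimension $\dim R_\tau(jm\lambda)=\dim\cR_{jm}$ for all large $j$. So $\cR'=\bigoplus_j\cR_{jm}$ is finitely generated. For $0<i<m$, multiplication by $1\in\cR_{m-i}$ identifies $\bigoplus_j\cR_{jm+i}$ with an ideal of $\cR'$. Hence $\cR$ is a finite $\cR'$-module, which we have just excluded.
\end{proof}

By Example~\ref{ex:basic}, the corollary applies to $\mathrm{Gr}(98,196)$ and to the complete flag variety of $\mathfrak{sl}_{196}$. Since $L$ is arbitrary, $d/L$ can be taken as close to the standard PBW degree as we like. The next corollary shows that this behaviour is typical.

\begin{corollary}\label{cor:random}
Fix $\A$ and $L\geq2$, and choose $d:\Phi^+\to\{L,L+1\}$ uniformly at random. With probability tending to $1$ as $n\to\infty$, the following hold for all regular dominant weights $\lambda$ at once:
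\begin{enumerate}
\item $\cG(\A)$ is a direct summand of $\cR^d_{w_0}(\lambda)$;
\item $\cR^d_{w_0}(\lambda)$ is not finitely generated, and $X^d_{w_0}(\lambda)$ is not a flat degeneration of the embedded flag variety.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $E$ be a pattern of size $k$. For $0\leq p<\lfloor(n+1)/2k\rfloor$, take $j_b=pk+b$ and $i_a=n+2-pk-a$. These choices give pairwise disjoint sets of roots. Each satisfies (C1) for $w_0$, satisfies (C3) for every regular $\lambda$, and satisfies (C2) with probability at least $2^{-k^2}$. So the probability that none of them satisfies (C2) tends to $0$. Apply this to $E(\A)$ and to $E_0$.
\end{proof}

\subsection{Essential monoids and SAGBI bases}

Fix an ordering of $N(\tau)$ and a monomial order $\prec$ on $\N^{N(\tau)}$. Following \cite{FFL2,FaFL}, an exponent $\be$ is \emph{essential} for $\lambda$ if $f^{(\be)}v_\lambda$ is not in the span of the $f^{(\be')}v_\lambda$ with $\be'\prec\be$. By \eqref{eq:expand}, the essential exponents are the values $\nu(F)$ with $0\neq F\in R_\tau(\lambda)$, where $\nu(F)$ is the smallest exponent of $F$ in the coordinates $t$. The pairs $(\lambda,\be)$ with $\be$ essential for $\lambda$ form the \emph{essential monoid} $\Gamma$. We also put
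\[
\Gamma(\lambda)=\{(m,\be)\mid \be\text{ is essential for }m\lambda\}.
\]
We say that $\prec$ \emph{refines} $d$ if it compares $d$-degrees first.

\begin{corollary}\label{cor:essential}
Suppose that $(\tau,d,\lambda)$ contains $E_0$ and that $\prec$ refines $d$. Then neither $\Gamma(\lambda)$ nor $\Gamma$ is finitely generated.
\end{corollary}

\begin{proof}
We have $\nu(F)=\nu(\ini F)$. If $\Gamma(\lambda)$ is finitely generated, choose initial forms in $\cR^d_\tau(\lambda)$ realising its generators. Their products realise all $\dim R_\tau(m\lambda)$ essential exponents for $m\lambda$. Polynomials with distinct values of $\nu$ are linearly independent, so these products span the component of degree $m$. This contradicts Corollary~\ref{cor:nonfg}.

If $\Gamma$ were finitely generated, so would be its intersection with the subgroup $\Z\lambda\times\Z^{N(\tau)}$. This intersection is $\Gamma(\lambda)$.
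\end{proof}

\begin{corollary}\label{cor:sagbi}
There is a monomial order on the entries of a generic $196\times98$ matrix for which the algebra generated by the maximal minors has no finite SAGBI basis.
\end{corollary}

\begin{proof}
Let $k=98$. Take $\tau=\tau_k$ and $d$ as in Example~\ref{ex:basic} for the pattern $E_0$, and let $\prec$ refine $d$. The algebra $\n^-_{\tau_k}$ has zero product, so the coordinates $t$ and $x$ agree. Write the generic matrix as two square blocks $\mathsf{T}$ and $\X$, one above the other.

Order its monomials first by total degree. Among those of equal degree, declare larger the one of smaller degree in the off-diagonal entries of $\mathsf{T}$. Break ties by declaring larger the one whose exponent in $\X$ is smaller for $\prec$, and break the remaining ties lexicographically.

Let $F\neq0$ be a combination of products of $m$ maximal minors. Then $F=(\det\mathsf{T})^mF_0(\X\mathsf{T}^{-1})$ for a nonzero $F_0\in R_{\tau_k}(m\varpi_k)$, and every such $F_0$ occurs. So $F$ remains nonzero when $\mathsf{T}$ is made diagonal. Its leading monomial is therefore $\X^{\nu(F_0)}$ times a monomial in the diagonal entries of $\mathsf{T}$, whose exponent depends linearly on $(m,\nu(F_0))$. Hence the monoid of leading monomials is isomorphic to $\Gamma(\varpi_k)$, which is not finitely generated.
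\end{proof}

\subsection{Newton--Okounkov bodies}

A monoid that is not finitely generated may still span a cone with polyhedral closure. We now show that this weaker finiteness also fails. Let $\tau=\tau_k$ and $R_m=R_{\tau_k}(m\varpi_k)$, so that $R_m$ is spanned by the products of $m$ minors of $\X$. For a monomial order $\prec$, the Newton--Okounkov body of $\mathrm{Gr}(k,2k)$ is
\[
\Delta=\overline{\{\nu(F)/m\mid m\geq1,\ 0\neq F\in R_m\}}\subseteq\R^{k\times k}.
\]

\begin{theorem}\label{thm:NO}
There are an integer $k$ and a monomial order on the entries of a $k\times k$ matrix for which $\Delta$ is not a polytope.
\end{theorem}

For the moment let $\A$ be arbitrary, and take $d$ as in Example~\ref{ex:basic} for $E(\A)$. Let $d'$ be $0$ on the entries of $D$ and on the diagonal entries of $P$, and $1$ on all other entries. Let $\prec$ compare $d$-degrees, then $d'$-degrees, and break ties lexicographically. We extend $\nu$ to a valuation on $\C(\X)$.

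Let $\cK\subseteq M_\R\times\R$ be the closed convex cone generated by the pairs $(\beta,s)\in M\times\Z$ for which some nonzero $F\in\cP_\beta$ has $\ord_ZF\geq s$. Define $\cK_\A\subseteq\R^q\times\R$ in the same way from $\C[y]$ and $\ord_Y$.

\begin{lemma}\label{lem:NO1}
If $\Delta$ is a polytope, then $\cK$ is polyhedral.
\end{lemma}

\begin{proof}
We first choose coordinates that are adapted both to $\nu$ and to the $M$-grading. Write $\kappa=\kappa(h)$ and $\kappa'=\kappa(h')$. For $i\neq\kappa$ and $(h,h')\in\Omega$, put
\begin{gather*}
B''_{ih}=B'_{ih}-\frac{\zeta_{i\kappa}}{\zeta_{\kappa\kappa}}B'_{\kappa h},\qquad
C''_{hi}=C'_{hi}-C'_{h\kappa}\frac{\zeta_{\kappa i}}{\zeta_{\kappa\kappa}},\\
S''_{hh'}=S_{hh'}+\frac{C'_{h\kappa}\,\zeta_{\kappa\kappa'}\,B'_{\kappa'h'}}{\zeta_{\kappa\kappa}\,\zeta_{\kappa'\kappa'}}.
\end{gather*}
These functions are $M$-homogeneous, and they vanish on $Z$ by \eqref{eq:param}. The following table lists $k^2$ functions and, up to sign, their lowest terms for $\prec$.
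\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
\text{function}&\text{lowest term}\\ \hline
\zeta_{ii};\quad\zeta_{ii'}\ \ (i\neq i')&1/P_{ii};\quad P_{ii'}/(P_{ii}P_{i'i'})\\
B'_{\kappa h};\quad B''_{ih}&B_{\kappa h}/P_{\kappa\kappa};\quad B_{ih}/P_{ii}\\
C'_{h\kappa};\quad C''_{hi}&C_{h\kappa}/P_{\kappa\kappa};\quad C_{hi}/P_{ii}\\
S_{hh'}\ \ ((h,h')\notin\Omega);\quad S''_{hh'}&D_{hh'};\quad D_{hh'}
\end{array}
\]

The first line follows by expanding $P^{-1}$ in the off-diagonal entries of $P$. For the second line, use $B'_{\kappa h}|_Z=\zeta_{\kappa\kappa}\eta_h$ and
\[
B''_{ih}=\sum_{l\neq\kappa}\Big(\zeta_{il}-\frac{\zeta_{i\kappa}\zeta_{\kappa l}}{\zeta_{\kappa\kappa}}\Big)B_{lh},
\]
where only the coefficient with $l=i$ has $d'$-order zero. The third line is symmetric. In the last line, each function is $D_{hh'}$ plus an expression bilinear in $B$ and $C$. That expression has $d'$-order at least $2$, and in the case of $S''_{hh'}$ it vanishes on $Z$.

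The values of $\nu$ on these $k^2$ functions form a basis of $\Z^{k\times k}$. Let $\pi_1:\Z^{k\times k}\to M$ be the linear map sending each of these values to the $M$-degree of the function. Let $\pi_2$ be the sum of the marked coordinates, and put $\pi=(\pi_1,\pi_2)$.

Every $F\in\cP$ is a Laurent polynomial in the functions of the table, and $\nu(F)$ is the value of one of its monomials. So $\pi_1(\nu(F))=\deg F$ if $F$ is $M$-homogeneous. Such an $F$ is also homogeneous in $\X$ in the usual sense, since the usual degree of each variable of $\cP$ is a fixed linear function of its $M$-degree. Hence $\pi_2(\nu(F))=\ord_ZF$. For arbitrary $F$, the value $\nu(F)$ is that of one of its $M$-homogeneous components. It follows that $\cK$ is the closed cone generated by $\pi(\nu(\cP\setminus\{0\}))$ and $(0,-1)$.

Finally, $\cP$ is the coordinate ring of the affine chart of the Grassmannian where the Pl\"ucker coordinate $\det P$ does not vanish. Thus $\cP=\bigcup_m(\det P)^{-m}R_m$. So $\nu(\cP\setminus\{0\})$ and $\Delta-\nu(\det P)$ generate the same closed cone. If $\Delta$ is a polytope, this cone is polyhedral, and so is $\cK$.
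\end{proof}

\begin{lemma}\label{lem:NO2}
A point $(b,s)\in\R^q\times\R$ lies in $\cK_\A$ if and only if $(\gamma(b),s)$ lies in $\cK$.
\end{lemma}

\begin{proof}
The direct implication follows from Proposition~\ref{prop:bijection}. Conversely, let $(\gamma(b),s)\in\cK$. The generators of $\cK$ form a monoid. So there are nonzero $F_p\in\cP_{\beta_p}$, integers $s_p\leq\ord_ZF_p$ and integers $t_p\to\infty$ such that $(\beta_p,s_p)/t_p\to(\gamma(b),s)$.

We have $\ell(\beta_p)=o(t_p)$. So $F_p$ has degree $o(t_p)$ in the variables other than the cycle variables. Choose a monomial of maximal degree in those variables that occurs in $F_p$, and apply the corresponding partial derivative. The result is a nonzero $M$-homogeneous polynomial in the cycle variables. Its degree differs from $\beta_p$ by $o(t_p)$, and its order along $Z$ is at least $s_p-o(t_p)$. We may therefore assume that $F_p$ involves only cycle variables.

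Regard the exponent of a monomial of $F_p$ as a matrix supported on $\Omega$. All these matrices have the same row sums and the same column sums, and each such sum is $t_p|b|+o(t_p)$. Pick $h_j\in H_j$ for each $j$. Write a monomial of $F_p$ as $\Theta\,w^e$, where $e_j\geq0$ is its exponent at $S_{h_jh_j}$.

The Laurent monomial $\Theta$ has the same row and column sums as the monomial, and it does not involve the $S_{h_jh_j}$. Removing these entries turns each cycle of the bipartite graph $\Omega$ into a path. So the exponent of $\Theta$ is a fixed linear function of its row and column sums. Hence $\Theta=\Theta_p$ is the same for all monomials of $F_p$. Comparison with $\Pi$, whose row and column sums are all $1$, gives
\[
\deg\Theta_p=t_p|b|\deg\Pi+o(t_p).
\]

Thus $F_p=\Theta_pf_p(w)$ with $f_p\in\C[y]$. By \eqref{eq:degw}, the polynomial $f_p$ is homogeneous of degree $t_pb+o(t_p)$. By Proposition~\ref{prop:order}, $\ord_Yf_p=\ord_ZF_p\geq s_p$. Dividing by $t_p$ and passing to the limit, we get $(b,s)\in\cK_\A$.
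\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NO}]
Castravet, Laface, Tevelev and Ugaglia \cite{CLTU} proved that there is a complex projective toric surface whose blow-up at a general point has a non-polyhedral pseudo-effective cone. A toric resolution $\Sigma$ of this surface has the same property, since push-forward maps effective divisors onto effective divisors. The general point may be taken to be the identity of the torus.

Let $D_1,\dots,D_r$ be the invariant prime divisors of $\Sigma$. Choose ample classes $\mathcal{L}_1,\dots,\mathcal{L}_q$ forming a basis of $\mathrm{Pic}(\Sigma)_\mathbb{Q}$, and put $a_{ij}=\mathcal{L}_i\cdot D_j>0$. Then $\C[y]$ is the Cox ring of $\Sigma$, and its grading by $\A$ is the grading by $\mathrm{Pic}(\Sigma)$ followed by an injective map to $\Z^q$.

For homogeneous $f$, the number $\ord_Yf$ is the multiplicity of $f$ at $(1,\dots,1)$. This is the multiplicity at the identity of the curve in $\Sigma$ defined by $f$. Hence $\cK_\A$ is linearly isomorphic to the pseudo-effective cone of the blow-up, and it is not polyhedral. By Lemma~\ref{lem:NO2} the cone $\cK$ is not polyhedral, and by Lemma~\ref{lem:NO1} the body $\Delta$ is not a polytope.
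\end{proof}

\begin{remark}
The results carry over to every semisimple Lie algebra with a Levi subalgebra of type $\mathsf{A}$ and large enough rank, so to the orthogonal and symplectic series. Indeed, the weight spaces of $V(m\lambda)$ reached by the root vectors of a standard Levi subalgebra form its simple module, with the same filtration. The degenerate coordinate ring for the Levi subalgebra is therefore a retract of the one for the whole algebra, and Theorem~\ref{thm:main} and the failure of finite generation pass to the latter.
\end{remark}

\begin{remark}
Our construction needs two different degrees. It says nothing about the constant function $d=1$, neither for Demazure modules in type $\mathsf{A}$ nor for simple modules in the exceptional types. We have also made no attempt to minimise the rank, and we do not know the smallest Grassmannian for which finite generation fails.
\end{remark}

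\end{document}
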